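# Existence and uniqueness of dinatural fixpoint operators for bicategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galal's two-dimensional Plotkin–Simpson theorem gives an essentially unique uniform dinatural fixpoint operator on the co-Kleisli 2-category of a strict 2-comonad $!$, provided that the base is cartesian and $!!$ has a pseudo-bifree algebra. We replace this sufficient condition by a classification, valid for pseudo-comonads on bicategories. Given only a pseudo-initial algebra $R$, the uniform operators are the fixpoints of $R$. If the base is cartesian and $R$ is pseudo-bifree, the uniform dinatural operators are the isomorphisms between two specific fixpoints of $RR$. As a consequence, the hypothesis on $!!$ is redundant in cartesian models of linear logic. Two counterexamples show that, in general, the hypothesis on $!!$ cannot be weakened to one on $!$ and the products cannot be omitted. The second phenomenon is specific to dimension two.

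## Introduction

A fixpoint operator interprets recursion by choosing a solution $f^*$ of each equation $x=f(x)$. Two laws constrain the choice. Uniformity says that strict maps preserve the chosen solutions. Dinaturality says that $(fg)^*=f(gf)^*$. In a two-dimensional model these equations become 2-cells, which record computation steps and must satisfy coherence axioms of their own.

Galal [1] formulated these axioms and proved an existence and uniqueness theorem for the co-Kleisli 2-category of a strict 2-comonad $!$ on a 2-category $\mathscr C$. If $!$ has a pseudo-bifree algebra, the uniform operators form a contractible groupoid. If $\mathscr C$ is cartesian and $!!$ has a pseudo-bifree algebra, so do the uniform dinatural operators.

It is natural to ask whether one pseudo-bifree algebra for $!$ gives both conclusions. We show that in general it does not. For a cartesian base we identify the exact obstruction, and we prove that it vanishes when $!$ is a linear exponential. We also show that products, which can be omitted for ordinary categories, cannot be omitted in dimension two. Our positive results hold for pseudo-comonads on bicategories.

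### Related works

The one-dimensional theorem is due to Simpson and Plotkin [2]. The closest work is [1], whose definitions we use. A bicategorical version of its theorem is announced there without proof.

Several ingredients have one-dimensional antecedents. Uustalu [3] studied uniform operators through a Yoneda lemma for initial algebras, and Lemma III.1 plays the same role here. Lemma III.2 adapts Freyd's iterated square theorem [4], including the use of products found in [1], [2]. The link between dinaturality and the squaring identity $(ff)^*=f^*$ is known for categories; see Goncharov and Schröder [5]. Proposition IV.4 is in the spirit of the work on fixpoint objects for strong monads by Crole and Pitts [6] and Simpson [7].

### Plan of the paper

- Section I recalls the one-dimensional theory and states our results for it.
- Section II gives the two-dimensional definitions and the main theorems.
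- Sections III and IV classify uniform and uniform dinatural operators.
- Section V treats linear logic and the counterexamples.

The longer verifications are in the appendix.

## I. Fixpoint operators for 1-categories

Let $\mathbb C$ be a category with a terminal object $\mathbf 1$ and a comonad $!$, and let $J:\mathbb C\to\mathbb D$ be the canonical functor to the co-Kleisli category. A *fixpoint operator* assigns to each $f:A\to A$ in $\mathbb D$ a point $f^*:\mathbf 1\to A$ with $f^*=ff^*$. It is *uniform* if $Js\,f=g\,Js$ implies $Js\,f^*=g^*$, and *dinatural* if $(fg)^*=f(gf)^*$. An algebra is *bifree* if it is initial and its inverse is a final coalgebra.

**Theorem I.1** (Simpson–Plotkin [2], in the form given in [1]). *If $!$ has a bifree algebra, there is a unique uniform fixpoint operator. If $\mathbb C$ is cartesian and $!!$ has a bifree algebra, there is a unique uniform dinatural one.*

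Proposition IV.5 and Section V-B give the following.

**Theorem I.2.** *The second assertion of Theorem I.1 holds without products. It becomes false, even with products, if only $!$ is required to have a bifree algebra.*

## II. Bidimensional fixpoint operators

As in [1], only invertible 2-cells are considered. Juxtaposition denotes horizontal composition and $\circ$ vertical composition. A groupoid is *contractible* if it is nonempty and has exactly one arrow between any two objects. An object $z_0$ of a bicategory $\mathscr E$ is *bi-initial* if every $\mathscr E(z_0,z)$ is contractible.

Let $J:\mathscr C\to\mathscr D$ be an identity-on-objects 2-functor preserving a terminal object $\mathbf 1$. For a pseudofunctor between bicategories, we apply the definitions below to its strictification, which is again an identity-on-objects 2-functor [8, Ch. 2]. This amounts to suppressing coherence constraints. Our arguments about operators use only the bi-initiality of certain objects and the contractibility of certain groupoids, and these properties are unchanged by strictification.

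**Definition II.1.** For $n\ge1$, the 2-category $\mathbf{Cyc}_n$ of *$n$-cycles* has:

- as objects, families $(f_i:A_i\to A_{i+1})_{i\in\mathbb Z/n}$ in $\mathscr D$;
- as 1-cells $(f_i)\to(g_i)$, families of 1-cells $s_i$ of $\mathscr C$ and 2-cells $\gamma_i:Js_{i+1}\,f_i\Rightarrow g_i\,Js_i$;
- as 2-cells $(s,\gamma)\Rightarrow(r,\rho)$, families $\theta_i:s_i\Rightarrow r_i$ with $(g_i\,J\theta_i)\circ\gamma_i=\rho_i\circ(J\theta_{i+1}\,f_i)$.

Composition is by pasting squares.

**Definition II.2.** For $f:A\to A$ in $\mathscr D$, the *groupoid of fixpoints* $\mathrm{FP}(f)$ has objects $(x:\mathbf 1\to A,\ \xi:x\Rightarrow fx)$. An arrow $(x,\xi)\to(x',\xi')$ is a 2-cell $\alpha:x\Rightarrow x'$ with $\xi'\circ\alpha=(f\alpha)\circ\xi$.

**Definition II.3** ([1]). A *uniform pseudo-fixpoint operator* consists of a fixpoint $(f^*,\mathbf{fix}_f)$ for each endo-1-cell $f$, and a 2-cell $\mathbf{unif}_{s,\gamma}:Js\,f^*\Rightarrow g^*$ for each $(s,\gamma):f\to g$ in $\mathbf{Cyc}_1$, such that:

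- **(U1)** $\mathbf{unif}_{1,\mathrm{id}}=\mathrm{id}$ and $\mathbf{unif}_{(r,\rho)(s,\gamma)}=\mathbf{unif}_{r,\rho}\circ(Jr\,\mathbf{unif}_{s,\gamma})$;
- **(U2)** $\mathbf{unif}_{s,\gamma}=\mathbf{unif}_{r,\rho}\circ(J\theta\,f^*)$ for every $\theta:(s,\gamma)\Rightarrow(r,\rho)$;
- **(U3)** $\mathbf{fix}_g\circ\mathbf{unif}_{s,\gamma}=(g\,\mathbf{unif}_{s,\gamma})\circ(\gamma f^*)\circ(Js\,\mathbf{fix}_f)$.

A morphism $(-)^*\to(-)^\dagger$ is a family of arrows $\beta_f:f^*\Rightarrow f^\dagger$ of $\mathrm{FP}(f)$ with $\beta_g\circ\mathbf{unif}^*_{s,\gamma}=\mathbf{unif}^\dagger_{s,\gamma}\circ(Js\,\beta_f)$. We obtain a groupoid $\mathbf{Fix}(\mathscr D,J)$.

The definition in [1] also includes an action $\alpha\mapsto\alpha^*$ on 2-cells. Its fourth strong dinaturality axiom forces $\alpha^*=\mathbf{unif}_{1,\alpha}$. With this value, the axioms involving $\alpha^*$ follow from those above, so the two definitions agree.

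**Definition II.4** ([1]). A *dinatural structure* on a uniform operator is a family $\mathbf{dinat}^f_g:(fg)^*\Rightarrow f(gf)^*$ such that:

- **(D1)** $\mathbf{dinat}^1_f=\mathrm{id}$;
- **(D2)** $(g\,\mathbf{dinat}^f_{hg})\circ\mathbf{dinat}^g_{fh}=\mathbf{dinat}^{gf}_h$;
- **(D3)** $(f\,\mathbf{dinat}^g_f)\circ\mathbf{dinat}^f_g=\mathbf{fix}_{fg}$;
- **(D4)** for every 1-cell $(f,g)\to(h,k)$ of $\mathbf{Cyc}_2$, with squares $\gamma:Jr\,f\Rightarrow h\,Js$ and $\rho:Js\,g\Rightarrow k\,Jr$,
$$\mathbf{dinat}^h_k\circ\mathbf{unif}_{r,\gamma\star\rho}=(h\,\mathbf{unif}_{s,\rho\star\gamma})\circ(\gamma\,(gf)^*)\circ(Jr\,\mathbf{dinat}^f_g),$$
where $\gamma\star\rho=(h\rho)\circ(\gamma g)$ and $\rho\star\gamma=(k\gamma)\circ(\rho f)$.

The 2-naturality axiom of [1] is a special case of (D4). The groupoid $\mathbf{DinFix}(\mathscr D,J)$ consists of uniform operators with a dinatural structure. Its morphisms are those $\beta$ for which $\mathbf{dinat}^{\dagger f}_{\ g}\circ\beta_{fg}=(f\beta_{gf})\circ\mathbf{dinat}^{*f}_{\ g}$.

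Algebras and coalgebras are always taken for the underlying pseudofunctor, with pseudo-morphisms between them. An algebra is *pseudo-initial* if it is bi-initial, and it is then an equivalence, by the two-dimensional Lambek lemma [9]. It is *pseudo-bifree* if moreover its pseudo-inverse is a pseudo-final coalgebra.

We call a pseudo-comonad $(!,\delta,\varepsilon)$ *monoidal* if $\mathscr C$ is a monoidal bicategory, $!$ is a lax monoidal pseudofunctor with unit constraint $m^0:I\to\,!I$, and the coalgebras $(I,m^0)$ and $(!\mathbf 1,\delta)$ are equivalent.

An algebra $R:\,!\Phi\to\Phi$ is also an endo-1-cell of $\Phi$ in the co-Kleisli bicategory. We write $RR$ and $RRR$ for its composites there.

**Theorem II.5.** *Let $\mathscr C$ be a bicategory with a terminal object and a pseudo-comonad $!$, and let $J:\mathscr C\to\mathscr D$ be the canonical pseudofunctor to the co-Kleisli bicategory. Suppose that $!$ has a pseudo-initial algebra $R$.*

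1. *Evaluation at $R$ is an equivalence $\mathbf{Fix}(\mathscr D,J)\simeq\mathrm{FP}(R)$. These groupoids are contractible if $R$ is pseudo-bifree.*

*Suppose further that $\mathscr C$ has binary products or, more generally, that $!!$ and $!!!$ have pseudo-initial algebras.*

2. *If $\mathrm{FP}(R)$ is contractible and $(-)^*$ is any uniform operator, then $\mathbf{DinFix}(\mathscr D,J)$ is equivalent to the discrete set*
$$\mathrm{Sq}=\mathrm{Hom}_{\mathrm{FP}(RR)}\Big(\big(R^*,(R\,\mathbf{fix}_R)\circ\mathbf{fix}_R\big),\ \big((RR)^*,\mathbf{fix}_{RR}\big)\Big).$$
*Thus it is contractible if and only if $\mathrm{Sq}$ has exactly one element.*

3. *If $R$ is pseudo-bifree, then $\mathbf{DinFix}(\mathscr D,J)$ is contractible in each of these cases: (a) $!!$ has a pseudo-final coalgebra; (b) $\mathscr C$ has binary coproducts; (c) $!$ is monoidal.*

By Lemma III.2, parts 1 and 3(a) contain the main theorem of [1]. Proposition IV.1 describes the dinatural structures when $\mathrm{FP}(R)$ is arbitrary.

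**Theorem II.6.** *The groupoid $\mathbf{DinFix}(\mathscr D,J)$ can be empty in each of the following situations:*

1. *$\mathscr C$ is a category with finite products and $!$ has a bifree algebra;*
2. *$\mathscr C$ is a 2-category with a strict terminal object, $!$ is a strict 2-comonad, and both $!$ and $!!$ have pseudo-bifree algebras.*

## III. The classification of uniform operators

A *section* $a$ of a 2-functor $F:\mathscr E\to\mathbf{Gpd}$ consists of objects $a_z\in Fz$ and arrows $a_s:Fs(a_z)\to a_{z'}$, for $s:z\to z'$, such that
$$a_1=\mathrm{id},\qquad a_{rs}=a_r\circ Fr(a_s),\qquad a_s=a_r\circ(F\theta)_{a_z}\quad\text{for }\theta:s\Rightarrow r.$$
A morphism $a\to b$ is a family $\beta_z:a_z\to b_z$ with $\beta_{z'}\circ a_s=b_s\circ Fs(\beta_z)$.

**Lemma III.1.** *If $z_0$ is bi-initial, evaluation at $z_0$ is an equivalence from the groupoid of sections of $F$ to $Fz_0$.*

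For a pseudofunctor $T:\mathscr C\to\mathscr C$, an algebra $e$ and a coalgebra $l$, form the following composites in $\mathscr C$:
$$e^{(n)}=e\,(Te)\cdots(T^{n-1}e),\qquad l^{(n)}=(T^{n-1}l)\cdots(Tl)\,l.$$
An *$n$-cycle of $T$* is a family $(f_i:TA_i\to A_{i+1})_{i\in\mathbb Z/n}$, regarded as an algebra for $(A_i)_i\mapsto(TA_{i-1})_i$ on $\mathscr C^n$. We write $\Delta_ne$ for the constant cycle $(e,\dots,e)$.

**Lemma III.2.** *If $T^n$ has a pseudo-initial (respectively pseudo-bifree) algebra, so does $T$. If $R$ is a pseudo-initial $T$-algebra, the following are equivalent, and they hold when $\mathscr C$ has binary products:*

1. *$T^n$ has a pseudo-initial algebra;*
2. *$R^{(n)}$ is a pseudo-initial $T^n$-algebra;*
3. *$\Delta_nR$ is bi-initial among the $n$-cycles of $T$.*

Since $\mathscr D(JA,JB)\simeq\mathscr C(!A,B)$ pseudonaturally in $A$ and $B$, the $n$-cycles of $!$ form a bicategory biequivalent to $\mathbf{Cyc}_n$.

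*Proof of Theorem II.5(1).* A 1-cell $(s,\gamma):f\to g$ of $\mathbf{Cyc}_1$ acts on fixpoints by
$$(x,\xi)\mapsto\big(Js\,x,\ (\gamma x)\circ(Js\,\xi)\big).$$
This makes $\mathrm{FP}$ a 2-functor $\mathbf{Cyc}_1\to\mathbf{Gpd}$. Axiom (U3) says that $\mathbf{unif}_{s,\gamma}$ is an arrow of $\mathrm{FP}(g)$, and (U1) and (U2) are the axioms of a section. So $\mathbf{Fix}(\mathscr D,J)$ is the groupoid of sections of $\mathrm{FP}$, and Lemma III.1 applies at $R$.

Let $L$ be the pseudo-inverse of $R$. A point of $\Phi$ is a 1-cell $x:\,!\mathbf 1\to\Phi$ of $\mathscr C$, and its image under $R$ is $R\,(!x)\,\delta$. Therefore
$$\begin{aligned}\mathrm{FP}(R)&\simeq\mathrm{Coalg}_{!}\big((!\mathbf 1,\delta),(\Phi,L)\big),\\ \mathrm{FP}(RR)&\simeq\mathrm{Coalg}_{!!}\big((!\mathbf 1,\delta^{(2)}),(\Phi,L^{(2)})\big).\end{aligned}\tag{1}$$
The first groupoid is contractible when $L$ is pseudo-final. ∎

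## IV. Dinaturality

Fix a uniform operator, and suppose that $\Delta_2R$ is bi-initial. Given a 2-cycle $(f,g)$, choose a 1-cell $(s,r,\gamma,\rho):\Delta_2R\to(f,g)$. Axiom (D4) forces
$$\mathbf{dinat}^f_g=(f\,\mathbf{unif}_{s,\rho\star\gamma})\circ(\gamma\,(RR)^*)\circ(Jr\,\theta)\circ\mathbf{unif}_{r,\gamma\star\rho}^{-1},\tag{2}$$
where $\theta=\mathbf{dinat}^R_R$.

**Proposition IV.1.** *Formula (2) is a bijection between 2-cells $\theta:(RR)^*\Rightarrow R(RR)^*$ and families satisfying (D4). The family satisfies (D3) if and only if*
$$(R\theta)\circ\theta=\mathbf{fix}_{RR}.\tag{3}$$
*If $\Delta_3R$ is also bi-initial, the family satisfies (D2) if and only if*
$$(R\,\mathbf{dinat}^R_{RR})\circ\mathbf{dinat}^R_{RR}=\mathbf{dinat}^{RR}_R.\tag{4}$$
*In all cases (D2) implies (D1).*

Equation (4) concerns $(RRR)^*$, and we have assumed nothing about the fixpoints of $RRR$. The next lemma turns it into an equation between arrows of $\mathrm{FP}(R)$.

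**Lemma IV.2.** *If $\mathrm{FP}(R)$ is contractible, then (3) implies (4).*

*Proof.* Put $w=(RRR)^*$, $\alpha_1=\mathbf{dinat}^R_{RR}:w\Rightarrow Rw$ and $\alpha_2=\mathbf{dinat}^{RR}_R:w\Rightarrow RRw$. By (3), axiom (D3) holds. At the cycles $(R,RR)$ and $(RR,R)$ it gives
$$(R\alpha_2)\circ\alpha_1=\mathbf{fix}_{RRR}=(RR\alpha_1)\circ\alpha_2.$$
So $\alpha_2$ is an arrow $(w,\alpha_1)\to(RRw,RR\alpha_1)$ of $\mathrm{FP}(R)$. The composite $(R\alpha_1)\circ\alpha_1$ is a parallel arrow of $\mathrm{FP}(R)$, so the two are equal. ∎

**Lemma IV.3.** *If $\mathrm{FP}(R)$ is contractible, the solutions of (3) are in bijection with $\mathrm{Sq}$.*

*Proof.* Given $\zeta\in\mathrm{Sq}$, the 2-cell $\theta=(R\zeta)\circ\mathbf{fix}_R\circ\zeta^{-1}$ satisfies (3). Conversely, a solution $\theta$ makes $((RR)^*,\theta)$ a fixpoint of $R$. There is then a unique arrow $\zeta:(R^*,\mathbf{fix}_R)\to((RR)^*,\theta)$ in $\mathrm{FP}(R)$, and it lies in $\mathrm{Sq}$ by (3). These constructions are mutually inverse. ∎

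*Proof of Theorem II.5(2).* By Lemma III.2, $\Delta_2R$ and $\Delta_3R$ are bi-initial. The three preceding results identify the dinatural structures on $(-)^*$ with $\mathrm{Sq}$.

Given a morphism $\beta:(-)^*\to(-)^\dagger$ of uniform operators, a dinatural structure on $(-)^*$ transports to exactly one on $(-)^\dagger$ compatible with $\beta$, namely $(f\beta_{gf})\circ\mathbf{dinat}^f_g\circ\beta_{fg}^{-1}$. So $\mathbf{DinFix}(\mathscr D,J)\to\mathbf{Fix}(\mathscr D,J)$ is a discrete fibration. Its base is contractible by part 1, so its domain is equivalent to the fibre $\mathrm{Sq}$. ∎

**Proposition IV.4.** *If $!$ is monoidal, $R$ is pseudo-bifree and $\Delta_2R$ is bi-initial, then $\mathrm{FP}(RR)$ is contractible.*

*Proof of Theorem II.5(3).* By part 2, it suffices that $\mathrm{FP}(RR)$ be contractible. In cases (a) and (b), the dual of Lemma III.2 shows that $L^{(2)}$ is pseudo-final, and we apply (1). Case (c) is Proposition IV.4. ∎

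Without products, only (D2) can fail.

**Proposition IV.5.** *If $!!$ has a pseudo-bifree algebra, then $\mathbf{DinFix}(\mathscr D,J)$ is contractible or empty. It is contractible if $\mathscr C$ is an ordinary category.*

*Proof.* By Lemma III.2, its dual and (1), $\Delta_2R$ is bi-initial and both $\mathrm{FP}(R)$ and $\mathrm{FP}(RR)$ are contractible. By Proposition IV.1 and Lemma IV.3, each uniform operator carries exactly one family satisfying (D3) and (D4). The discrete fibration above therefore has a contractible base and fibres with at most one element. In an ordinary category (D1) and (D2) hold automatically. ∎

## V. Examples

### A. Linear logic models

A linear exponential pseudo-comonad in the sense of Fiore, Gambino and Hyland [10], on a bicategory with finite products, is monoidal in our sense. Indeed, $(I,m^0)$ and $(!\mathbf 1,\delta)$ are both terminal among Eilenberg–Moore pseudo-coalgebras. In every such model, a pseudo-bifree algebra for $!$ alone therefore gives an essentially unique uniform dinatural operator.

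Case 3(b) gives the same conclusion for any pseudo-comonad with a pseudo-bifree algebra on the bicategory of profunctors, which has finite biproducts. This includes the examples announced in [1].

### B. A cartesian category without a dinatural operator

Call a map $\mathbb N\to\mathbb N$ *proper* if it is monotone and unbounded. Let $P$ be a set with a left action of the monoid of proper maps, such that:

- maps that are eventually equal act in the same way;
- $P$ is the orbit of one element $p_0$;
- the successor map fixes exactly one element, written $\infty$.

Order $\Phi=\mathbb N\sqcup P$ by placing $P$ as an antichain above the chain $\mathbb N$. A monotone sequence $\varphi:\mathbb N\to\Phi$ is eventually constant or proper. Extend it to $\bar\varphi:\Phi\to\Phi$ by sending $p\in P$ to the eventual value in the first case, and to $\varphi\cdot p$ in the second. We call these extensions *unary maps*. The extension of the successor is written $x\mapsto x+1$.

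The objects of $\mathbb C_P$ are the subsets $X\subseteq\Phi^k$, for $k\ge1$, such that:

1. $0\in X$;
2. for every monotone $s:\mathbb N\to X$, the coordinatewise extension $\bar s$ has its image in $X$;
3. every $x\in X$ equals $\bar s(p_0)$ for some monotone $s:\mathbb N\to X\cap\mathbb N^k$.

A morphism is a function preserving $0$, each of whose coordinates has the form $x\mapsto\bar\varphi(x_i)$. Define
$$!X=\{0\}\cup(X+1),\qquad !f(0)=0,\qquad !f(x+1)=f(x)+1,$$
where $1$ is added in every coordinate. Let $\varepsilon$ and $\delta$ preserve $0$, with $\varepsilon(x+1)=x$ and $\delta(x+1)=x+2$. Note that $!\Phi=\Phi$.

**Lemma V.1.** *The category $\mathbb C_P$ has finite products, $!$ is a comonad, and $R=\mathrm{id}:\,!\Phi\to\Phi$ is a bifree algebra.*

The points of $\Phi$ in the co-Kleisli category are its elements, and $R$ acts on them as the successor. The morphism $R\to RR$ of $\mathbf{Cyc}_1$ is the extension of $d(n)=2n$. Hence
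$$R^*=\infty,\qquad (RR)^*=d\cdot\infty.$$

*Proof of Theorem II.6(1).* Let $P$ consist of the infinite subsets of $\mathbb N$ modulo finite differences, with $\varphi\cdot[S]=[\varphi(S)]$. It is generated by $[\mathbb N]$. An infinite set that agrees with its shift up to a finite set is cofinite, so the three conditions hold with $\infty=[\mathbb N]$. But $d\cdot\infty=[2\mathbb N]\ne\infty$, so $\mathrm{Sq}$ is empty. ∎

A second choice of $P$ shows that Theorem II.5(2) goes beyond [1] even for cartesian 1-categories. Take all subsets of $\mathbb N$ modulo finite differences, and identify $[\emptyset]$ with $[\mathbb N]$. Put
$$\varphi\cdot[S]=[(\varphi^\dagger)^{-1}S],\qquad\varphi^\dagger(m)=\min\{n:\varphi(n)\ge m\}.$$
This is an action because $(\varphi\psi)^\dagger=\psi^\dagger\varphi^\dagger$. Every strictly increasing map fixing $0$ is some $\varphi^\dagger$, so $[2\mathbb N]$ generates $P$. The successor fixes only $\infty=[\mathbb N]$.

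Here $d\cdot\infty=\infty$, so there is a unique uniform dinatural operator. However, $[2\mathbb N]$ is a second fixpoint of $RR$. By (1) and the dual of Lemma III.2, $!!$ has no final coalgebra.

### C. A 2-category in which coherence fails

The idea is to allow two increasing chains to be interleaved, but never three. The limits of three chains are then compared pairwise, and the comparisons need not form a commuting triangle.

**Objects.** Let $\bar{\mathbb N}=\mathbb N\cup\{\infty\}$. The objects of $\mathscr C$ are the chains $[k]=\{0,\dots,k\}$ and copies $\Phi$ and $A_{i,k}$ of $\bar{\mathbb N}$, for $k\ge0$ and $i\in\mathbb Z/3$.

**1-cells.** Each 1-cell has an underlying monotone continuous map $\varphi$ with $\varphi(0)=0$. Such a map is either *stationary*, meaning constant from some finite argument onwards, or restricts to a proper map of $\mathbb N$. Every stationary map is a 1-cell. The other 1-cells are:

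- **(a)** all proper maps $\Phi\to\Phi$;
- **(b)** the proper maps $A_{i,k}\to A_{j,l}$ that are eventually $n\mapsto n+e$, where $m=e-l+k$ satisfies $m\ge0$ and $m\equiv j-i\pmod 3$;
- **(c)** the pairs $(\varphi,\lambda):\Phi\to A_{j,l}$ in which $\varphi$ is proper and the *label* $\lambda$ is a germ at infinity of a function $\mathbb N\to\mathbb Z$. We require that $\lambda\equiv\varphi\pmod3$ and that $\lambda$ take its values in $\{a,a+1\}$ for some integer $a$.

Underlying maps compose as usual, and a composite with a stationary factor is stationary. Precomposition with $\psi$ of type (a) changes a label to $\lambda\psi$. Postcomposition with a map of type (b) changes it to $\lambda+e$.

**2-cells.** Every 2-cell has a *degree* in $3\mathbb Z$.

- Two labels of the same map differ by a constant in $3\mathbb Z$. There is exactly one 2-cell $(\varphi,\lambda)\Rightarrow(\varphi,\lambda')$, of degree $\lambda'-\lambda$.
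- A stationary map into $A_{j,l}$ that attains $\infty$ has one automorphism of each degree.
- All other 2-cells are identities.

To define their composition, regard each object as a groupoid whose only nontrivial arrows are $\mathrm{Aut}(\infty)=3\mathbb Z$ in the objects $A_{i,k}$. Maps of type (b) act identically on this group, and all other 1-cells act trivially. A 2-cell of degree $q$ is the natural transformation with component $q$ wherever the underlying map takes the value $\infty$.

**The comonad.** Put $![k]=[k+1]$, $!\Phi=\Phi$ and $!A_{i,k}=A_{i,k+1}$. On underlying maps, $!$, $\varepsilon$ and $\delta$ are given by the formulas of Section V-B. On labels put $(!\lambda)(n+1)=\lambda(n)+1$, and let $!$ preserve degrees.

**Lemma V.2.** *These data form a 2-category with strict terminal object $[0]$ and a strict 2-comonad. The identity $!!\Phi\to\Phi$ is a pseudo-bifree $!!$-algebra.*

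*Proof of Theorem II.6(2).* By Lemmas V.2 and III.2, both $!$ and $!!$ have pseudo-bifree algebras. Suppose that a uniform dinatural operator exists.

Let $R$ be the successor on $\Phi$ in $\mathscr D$. All 2-cells between 1-cells into $\Phi$ are identities, and $R^*=(RR)^*=\infty$.

Write $A_i=A_{i,0}$. For $e=1,2,3$, the map $n\mapsto n+e$ is a 1-cell $A_i\to A_{i+e}$ of $\mathscr D$, and whiskering with it preserves degrees. Let $w_i:A_i\to A_i$ be the case $e=3$. Necessarily $w_i^*=\infty$.

Let $u_i:\Phi\to A_i$ be $n\mapsto3n$ with label $0$. It has a unique square $\mu_i$ making it a 1-cell $R\to w_i$ of $\mathbf{Cyc}_1$. Put $c_i=\deg\mathbf{unif}_{u_i,\mu_i}$.

Now let $e\in\{1,2\}$ and $j=i+e$. Consider the 2-cycle
$$f:A_i\to A_j,\quad n\mapsto n+e,\qquad\qquad g:A_j\to A_i,\quad n\mapsto n+3-e.$$
Define $v_e(2n)=3n$ and $v_e(2n+1)=3n+e$. Label $v_e$ by $0$ at even arguments. At odd arguments, label it by $1$ if $e=1$ and by $-1$ if $e=2$.

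Take $s=v_{3-e}:\Phi\to A_i$ and $r=v_e:\Phi\to A_j$. There are unique squares $\gamma:Jr\,R\Rightarrow f\,Js$ and $\rho:Js\,R\Rightarrow g\,Jr$. Comparing labels at even arguments gives $\deg\gamma=0$ if $e=1$, and $\deg\gamma=3$ if $e=2$.

Let $d:R\to RR$ be doubling. Then $sd=u_i$ and $rd=u_j$, labels included, and the squares over these 1-cells are unique. Since $\mathbf{unif}_{d,\mathrm{id}}$ is an identity, (U1) gives
$$\deg\mathbf{unif}_{s,\rho\star\gamma}=c_i,\qquad\deg\mathbf{unif}_{r,\gamma\star\rho}=c_j.$$
As $\mathbf{dinat}^R_R$ is also an identity, (D4) yields
$$\deg\mathbf{dinat}^f_g=\begin{cases}c_i-c_j&\text{if }e=1,\\ c_i-c_j+3&\text{if }e=2.\end{cases}$$
Apply (D2) to the three successor maps $A_0\to A_1\to A_2\to A_0$. Its left side has degree $(c_0-c_1)+(c_1-c_2)$, and its right side has degree $c_0-c_2+3$. This is a contradiction. ∎

## Conclusion

Over a cartesian base with a pseudo-bifree algebra, the existence and uniqueness of a uniform dinatural operator are decided by the single set $\mathrm{Sq}$. This set is a singleton in models of linear logic, and it can be empty in general. We do not know whether it can have more than one element. Without products, the coherence axiom for three 1-cells is a further obstruction, which does not occur in dimension one. We have not treated parametrized or lax operators.

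## References

[1] Z. Galal, Fixpoint operators for 2-categorical structures, *LICS*, 2023.

[2] A. Simpson and G. Plotkin, Complete axioms for categorical fixed-point operators, *LICS*, 2000.

[3] T. Uustalu, A note on strong dinaturality, initial algebras and uniform parameterized fixpoint operators, *FICS*, 2010.

[4] P. Freyd, Algebraically complete categories, in *Category Theory*, Lecture Notes in Mathematics 1488, 1991.

[5] S. Goncharov and L. Schröder, Guarded traced categories, *FoSSaCS*, 2018.

[6] R. Crole and A. Pitts, New foundations for fixpoint computations, *LICS*, 1990.

[7] A. Simpson, Recursive types in Kleisli categories, manuscript, 1992.

[8] N. Gurski, *Coherence in Three-Dimensional Category Theory*, Cambridge University Press, 2013.

[9] G. L. Cattani and M. Fiore, The bicategory-theoretic solution of recursive domain equations, *ENTCS* 172, 2007.

[10] M. Fiore, N. Gambino and M. Hyland, Monoidal bicategories, differential linear logic, and analytic functors, arXiv:2405.05774.

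## Appendix

### A. Proofs of Section III

*Proof of Lemma III.1.* Choose 1-cells $u_z:z_0\to z$ with $u_{z_0}=1$. For $s:z\to z'$, let $\theta_s:su_z\Rightarrow u_{z'}$ be the unique 2-cell. Given $x\in Fz_0$, put $a_z=Fu_z(x)$ and $a_s=(F\theta_s)_x$. The section axioms follow from the uniqueness of 2-cells between 1-cells out of $z_0$. So evaluation is surjective on objects.

A morphism $a\to b$ with component $\beta_0$ at $z_0$ must satisfy $\beta_z=b_u\circ Fu(\beta_0)\circ a_u^{-1}$ for every $u:z_0\to z$. By the third section axiom and the naturality of each $F\theta$, this expression is independent of $u$. Comparing $u$ with $su$ and using the second axiom shows that it defines a morphism. So evaluation is fully faithful. ∎

*Proof of Lemma III.2.* For an endofunctor $\kappa$ of a groupoid $X$, let $X^\kappa$ be the groupoid of pairs $(x,\xi:x\to\kappa x)$.

*Step 1: if $X^{\kappa^n}$ is contractible, so is $X^\kappa$.* Take $(x,\xi)\in X^{\kappa^n}$. The arrow $(x,\xi)\to(\kappa x,\kappa\xi)$ gives an object of $X^\kappa$.

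Two objects $(x,\theta)$ and $(x',\theta')$ of $X^\kappa$ give objects of $X^{\kappa^n}$ by iteration. Let $\zeta$ be the unique arrow between the latter. Then $\theta'\circ\zeta$ and $\kappa\zeta\circ\theta$ are parallel in $X^{\kappa^n}$, so they are equal and $\zeta$ is an arrow of $X^\kappa$. It is the only one, because every arrow of $X^\kappa$ is an arrow of $X^{\kappa^n}$.

*Step 2: cycles.* Let $e:T\Psi\to\Psi$ be an equivalence with pseudo-inverse $l$, and let $(f_i)$ be an $n$-cycle. Put $\kappa_i(s)=f_i\,(Ts)\,l$. A morphism $\Delta_ne\to(f_i)$ amounts to a family of 1-cells $s_i$ with isomorphisms $s_{i+1}\cong\kappa_i(s_i)$.

The data $s_1,\dots,s_{n-1}$ are determined by $s_0$ up to unique isomorphism. So these morphisms form a groupoid equivalent to $\mathscr C(\Psi,A_0)^{\kappa_{n-1}\cdots\kappa_0}$. This is the groupoid of $T^n$-algebra morphisms
$$e^{(n)}\longrightarrow f_{n-1}(Tf_{n-2})\cdots(T^{n-1}f_0).$$
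Every $T^n$-algebra on an object $A$ arises in this way, by taking $A_i=T^iA$ and $f_i=1$ for $i<n-1$. Hence $\Delta_ne$ is bi-initial exactly when $e^{(n)}$ is pseudo-initial. In that case Step 1, applied to constant cycles, shows that $e$ is pseudo-initial.

*Step 3: extracting a root.* Let $Q:T^n\Psi\to\Psi$ be pseudo-initial, and choose a $T^n$-algebra morphism $l:Q\to TQ$. Then $l^{(n)}$ is a morphism $Q\to T^nQ$, and $Q$ itself is a morphism $T^nQ\to Q$. So $Q\,l^{(n)}\cong1$, and $l^{(n)}$ is an equivalence.

It follows that $l$ has a left pseudo-inverse and $T^{n-1}l$ has a right one. Then $T^nl$ has a right pseudo-inverse, and so does $l\cong(TQ)(T^nl)Q^{-1}$. Thus $l$ is an equivalence, and its pseudo-inverse $e$ satisfies $e^{(n)}\cong Q$.

By Step 2, $e$ is pseudo-initial, hence equivalent to $R$. If $Q$ is pseudo-bifree, the dual of Step 2 shows that $l$ is pseudo-final. This proves the first assertion and the three equivalences.

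*Step 4: products.* Given a cycle $(f_i)$, define $F:T(\prod A_i)\to\prod A_i$ by $\pi_{i+1}F\cong f_i\,T\pi_i$. By the universal property of the product, the groupoid of morphisms $\Delta_nR\to(f_i)$ is equivalent to that of algebra morphisms $R\to F$, which is contractible. ∎

### B. Proofs of Section IV

*Proof of Proposition IV.1.* Let $P_i:\mathbf{Cyc}_n\to\mathbf{Gpd}$ send a cycle to $\mathscr D(\mathbf 1,A_i)$. We use two operations on sections, both of which also act on morphisms of sections.

First, if $a$ is a section of $P_i$, then $z\mapsto f_ia_z$ is a section of $P_{i+1}$. Its arrow at $(s,\gamma)$ is $(g_ia_{s,\gamma})\circ(\gamma_ia_z)$. The section axioms follow from the interchange law and the condition on 2-cells in Definition II.1. Performing this operation twice is the same as performing it once with the pasted squares.

Second, sections can be pulled back along the 2-functors between cycles that rotate a cycle or compose adjacent 1-cells.

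Thus $(fg)^*$ and $f(gf)^*$ are sections over $\mathbf{Cyc}_2$, and (D4) says exactly that $\mathbf{dinat}$ is a morphism between them. Lemma III.1 gives the claimed bijection and formula (2).

Similarly, (U3) says that $\mathbf{fix}$ is a morphism of sections $f^*\to ff^*$. So the two sides of (D3) are parallel morphisms of sections over $\mathbf{Cyc}_2$, and the two sides of (D2) are parallel morphisms of sections over $\mathbf{Cyc}_3$. By Lemma III.1 it suffices to compare them at $\Delta_2R$ and $\Delta_3R$, which gives (3) and (4).

Finally, (D2) with $f=g=1$ says that the invertible 2-cell $\mathbf{dinat}^1_h$ is idempotent. This gives (D1). ∎

*Proof of Proposition IV.4.* Let $\mathscr K$ be the bicategory of coalgebras for the lax monoidal pseudofunctor $(X,Y)\mapsto(!Y,!X)$ on $\mathscr C^2$.

The tensor product lifts to $\mathscr K$: one tensors the structure maps and composes with the constraint $!X\otimes\,!Y\to\,!(X\otimes Y)$. The coalgebra $\mathbb I=(m^0,m^0)$ is a unit, because the unitality modifications of $!$ lift the unitors to pseudonatural equivalences.

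Put $Z=(L,L)$. As $L$ is an equivalence, $\mathscr K(Z,Z)\simeq\mathbf{Cyc}_2(\Delta_2R,\Delta_2R)$, which is contractible. As $(I,m^0)\simeq(!\mathbf 1,\delta)$, the groupoid $\mathscr K(\mathbb I,Z)$ is equivalent to that of pairs of points with isomorphisms $x_0\cong Rx_1$ and $x_1\cong Rx_0$. This is equivalent to $\mathrm{FP}(RR)$.

Since $L$ is pseudo-final, there are $!$-coalgebra morphisms $I\to\Phi$ and $\Phi\otimes\Phi\to\Phi$. Taking two copies of each gives $t:\mathbb I\to Z$ and $\mu:Z\otimes Z\to Z$ in $\mathscr K$. Consider the functor
$$G:\mathscr K(\mathbb I,Z)\to\mathscr K(\mathbb I\otimes\mathbb I,Z),\qquad G(x)=\mu\,(t\otimes x).$$

On the one hand, $G(x)\cong\mu\,(t\otimes Z)(\mathbb I\otimes x)$ naturally in $x$. The groupoid $\mathscr K(\mathbb I\otimes Z,Z)$ is contractible, so $\mu\,(t\otimes Z)$ is isomorphic to the unitor. Hence $G$ is an equivalence.

On the other hand, $G(x)\cong\mu\,(Z\otimes x)(t\otimes\mathbb I)$ naturally in $x$. So $G$ factors, up to isomorphism, through the contractible groupoid $\mathscr K(Z\otimes\mathbb I,Z)$. Therefore $\mathscr K(\mathbb I,Z)$, which contains $t$, is contractible. ∎

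### C. Proofs of Section V

*Proof of Lemma V.1.* Unary maps are monotone and are determined by their restrictions to $\mathbb N$. They are closed under composition: this is the action law when both factors are proper, and is immediate when one is eventually constant. The successor is a bijection $\Phi\to\Phi\setminus\{0\}$ whose inverse is the predecessor, since the two are inverse up to eventual equality.

Call a tuple *finite* if all its coordinates lie in $\mathbb N$. By condition 3, two morphisms that agree on finite tuples are equal. Indeed, their composites with each $\bar s$ in that condition have unary coordinates and agree on $\mathbb N$.

*Structure.* The sets $\{0\}$ and $\Phi$ are objects, the latter because $p_0$ generates $P$. Cartesian products of objects are objects, and they are categorical products. The object $\{0\}$ is terminal.

A monotone sequence in $!X$ is either constantly $0$ or eventually equal to $s+1$ for a monotone sequence $s$ in $X$. So $!X$ satisfies condition 2, and conditions 1 and 3 are clear. If a coordinate of $f$ is $\bar\varphi(x_i)$, the corresponding coordinate of $!f$ is given by the extension of $0\mapsto0$, $n+1\mapsto\varphi(n)+1$. The coordinates of $\varepsilon$ and $\delta$ are also unary. The comonad laws are those of lifting on pointed sets.

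*Initiality.* Given $f:\,!X\to X$, an algebra morphism must satisfy $u(0)=0$ and $u(n+1)=f(u(n)+1)$. This sequence is monotone by induction, so it extends to a unique morphism $\Phi\to X$. The algebra equation holds on $\mathbb N$, hence everywhere.

*Finality.* Given $c:X\to\,!X$, put $\Gamma(h)=(!h)\,c$ for $h:X\to\Phi$. We must show that $\Gamma$ has exactly one fixed point.

Let $\nu(x)$ be the least $n$ with $c((\varepsilon c)^nx)=0$, or $\infty$ if there is none. Let $H$ be the set of morphisms $h$ with $\min(h,n)=\min(\nu,n)$ for all $n\in\mathbb N$. Induction on $n$ shows that every fixed point of $\Gamma$ lies in $H$, that $\Gamma$ preserves $H$, and that $\Gamma^n(0)=\min(\nu,n)$.

Each $\Gamma^n(0)$ is a morphism. So there is a coordinate $i$ such that, for infinitely many $n$, we have $\Gamma^n(0)(x)=\bar\varphi_n(x_i)$ for some $\varphi_n$, which we may take to be at most $n$. Let $\varphi$ be the pointwise supremum of these $\varphi_n$ in the chain $\mathbb N\cup\{\infty\}$, and put $h_0(x)=\bar\varphi(x_i)$. Then $h_0$ agrees with $\nu$ on finite tuples. The morphisms $\min(h_0,n)$ and $\Gamma^n(0)$ therefore agree everywhere, so $h_0\in H$.

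If $\nu$ is finite on all finite tuples, then $H=\{h_0\}$ and we are done.

Otherwise, every $h\in H$ is given by a unary map that takes some value $p(h)\in P$ at a finite argument. This is then its only value in $P$, so $p(h)$ determines $h$. We have $p(\Gamma h)=p(h)+1$ and $p(h_0)=\infty$. Since the successor fixes only $\infty$, the unique fixed point of $\Gamma$ is $h_0$. ∎

*Proof of Lemma V.2.* *Structure.* The rules for composing 1-cells are associative and unital. A 2-cell is determined by its boundary and its natural transformation, so it suffices to check closure under composition and whiskering.

Vertical composition adds degrees. Postcomposition with a map of type (b) preserves the degree, and postcomposition with a stationary map gives an identity. Precomposition preserves the degree if the composite attains $\infty$, and gives an identity otherwise. In each case the result is one of the listed 2-cells. The object $[0]$ is strictly terminal.

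The operation $!$ preserves the types of 1-cells, the shifts $e$, composition of labels and degrees, so it is a 2-functor. On $A_{i,k}$, the maps $\varepsilon$ and $\delta$ have type (b), with $e=-1$ and $e=1$ respectively. For a 1-cell with label $\lambda$, the two sides of the naturality equation for $\varepsilon$ have label $n+1\mapsto\lambda(n)$. For $\delta$, both have label $n+1\mapsto\lambda(n)+2$. Naturality in 2-cells holds because these whiskerings preserve degrees. The comonad laws involve no labels and hold on underlying maps.

*Initiality.* Let $\varphi:\,!!X\to X$. The underlying map of an algebra morphism from $\Phi$ is forced to be the continuous extension of the monotone sequence
$$u(0)=0,\qquad u(1)=\varphi(1),\qquad u(n+2)=\varphi(u(n)+2).$$
If $X$ is $[k]$ or $\Phi$, or if $u$ is stationary with finite values, then $u$ is a 1-cell and the only 2-cells involved are identities. Two cases remain, both with $X=A_{i,k}$.

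- *The map $u$ is proper.* Then $\varphi$ has type (b), and eventually $u(n+2)=u(n)+m$ with $3\mid m$. So $u$ eventually takes at most two residues modulo $3$, and therefore admits a label. The 1-cells over $u$ form a contractible groupoid, and hence so do the algebra morphisms.
- *The map $u$ is stationary and attains $\infty$.* Then $\varphi$ takes the value $\infty$ at a finite argument, so it is stationary. An algebra morphism is a choice of structure 2-cell $\mu\in3\mathbb Z$. Since whiskering by $\varphi$ gives identities, an automorphism $q$ of $u$ is an algebra 2-cell $\mu\Rightarrow\mu'$ exactly when $\mu'+q=\mu$. There is exactly one such $q$.

*Finality.* Let $c:X\to\,!!X$. All 2-cells between 1-cells into $\Phi$ are identities. So a coalgebra morphism is a 1-cell $h:X\to\Phi$ with
$$h(x)=\begin{cases}c(x)&\text{if }c(x)\le1,\\ h(c(x)-2)+2&\text{otherwise.}\end{cases}$$
This recursion has a unique solution in $\bar{\mathbb N}$. It is the supremum of the iterates starting from $0$, so it is monotone, continuous and preserves $0$. It is therefore a 1-cell when $X$ is $[k]$ or $\Phi$.

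For $X=A_{i,k}$ we must show that $h$ is stationary. This is clear if $c$ is stationary. Otherwise $c$ has type (b) with $e\ge2$. Then $h(x)=h(c(x)-2)+2\ge h(x)+2$ for all large finite $x$, which forces $h(x)=\infty$. ∎
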